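\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathbb I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dom}{\mathscr O}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bnorm}[1]{\bigl\lVert#1\bigr\rVert}
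\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\seq}[1]{[\![\,#1\,]\!]}

\begin{document}

\title[Parabolic problems in weighted function spaces]{A Direct Approach to Parabolic Boundary Value Problems in Weighted Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Hummel and Lindemulder on weighted $L_q$-maximal regularity for vector-valued parabolic initial-boundary value problems in Bessel potential, Triebel--Lizorkin and Besov spaces with power weights. Each dyadic piece of the boundary datum produces a boundary layer, and the layers are added up at fixed time by a discrete Hardy inequality. This replaces the symbol calculus and the embedding theory for anisotropic spaces used before. The localization to domains of finite smoothness is carried out in full. The proof also shows that the $R$-boundedness assumption on the coefficients is superfluous, as is the UMD property in the Besov and Triebel--Lizorkin cases.
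\end{abstract}

\maketitle

\section{Introduction}

The power weights
\[
v(t)=|t|^\mu\qquad\text{and}\qquad w(x)=\dist(x,\partial\dom)^\gamma
\]
allow the solution of a parabolic equation to become singular at the initial time and at the boundary. In this way they enlarge the class of data for which sharp estimates are available; see \cite{PS,MS} for weights in time and \cite{Kry,Lin20,LV} for weights in space. We are concerned with such estimates for the problem
\begin{equation}\label{eq:problem}
\begin{aligned}
\partial_tu+\mathcal Au&=f&&\text{on }\dom\times J,\\
\mathcal B_ju&=g_j&&\text{on }\partial\dom\times J,\quad j=1,\dots,m,\\
u(0)&=u_0&&\text{on }\dom.
\end{aligned}
\end{equation}
The interval $J=(0,T)$ is bounded, $\dom$ is a half-space or a domain with compact boundary, $\mathcal A$ has order $2m$, and the coefficients are operators on a Banach space $X$.

Given a scale $E^\sigma$ of function spaces on $\dom$, one wants to describe exactly the data that belong to solutions in
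\begin{equation}\label{eq:mr}
W^1_q(J,v;E^s)\cap L_q(J,v;E^{s+2m}).
\end{equation}
The difficulty lies in the boundary datum. For the heat equation with Dirichlet condition and $E^s=F^s_{p,r}(\dom,w)$, it has to be taken from
\[
F^\kappa_{q,p}(J,v;L_p(\partial\dom))\cap L_q(J,v;B^{2\kappa}_{p,p}(\partial\dom)),\qquad \kappa=1+\frac s2-\frac{1+\gamma}{2p}\in(0,1).
\]

In $L_p$-spaces the problem was solved by Denk, Hieber and Pr\"uss \cite{DHP07} without weights, by Meyries and Schnaubelt \cite{MS} with temporal weights and $p=q$, and by Lindemulder \cite{Lin20} with both weights in the Muckenhoupt range. Second order Dirichlet problems beyond that range were treated in \cite{Lin18,LV}. Hummel and Lindemulder \cite[Theorem~5.3]{HL} proved the general result, for Bessel potential spaces with $-1<\gamma<p-1$ and for Triebel--Lizorkin and Besov spaces with any $\gamma>-1$. Later developments include $R$-bounds for Poisson operators \cite{DLS} and a trace theory on rough domains \cite{DR}.

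Our aim is a simpler proof of the theorem of Hummel and Lindemulder, stated below as Theorem~\ref{thm:main}. In \cite{HL} the solution operator of the half-space problem is placed in an anisotropic class of Poisson operators and estimated, following Johnsen \cite{Joh}, in anisotropic mixed-norm Triebel--Lizorkin spaces. The space \eqref{eq:mr} is not one of these. It has to be enclosed between two anisotropic spaces with other weights, by means of further embedding theorems. The initial value problem is then reached through operator sums and semigroups, and the localization is outlined.

We use no anisotropic function space in the interior of the domain. Consider the half-space $\{y>0\}$, and a piece $g$ of the $j$-th boundary datum with frequencies $|\xi'|+|\tau|^{1/2m}\approx2^k$. If $\mathcal B_j$ has order $m_j$, scaling shows that the corresponding solution satisfies
\[
\norm{D^\alpha u(y,\cdot,t)}_{L_p}\lesssim2^{k(|\alpha|-m_j)}e^{-c2^ky}\,M(\norm{g}_{L_p})(t),
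\]
where $M$ is the maximal operator in time. So $u$ is a boundary layer of width $2^{-k}$. At a fixed time, layers of different widths add up in $\ell_p$, or in $\ell_q$ in the Besov case, for all $s$, $\gamma$ and $r$. The Fefferman--Stein inequality in $t$ then finishes the estimate. The trace theorem is equally short.

Two further choices shorten the passage to variable coefficients. We rescale before freezing the coefficients, so that the interior perturbation is small in the full multiplier norm; this is why no $R$-boundedness assumption is needed. We also work with causal operators on short time intervals, so that no semigroup has to be constructed. One hypothesis has to be added to the statement in \cite{HL}: on the half-space the Lopatinskii--Shapiro condition must also hold at infinity. Without it the statement is false, see Remark~\ref{rmk:compare}.

The closest precedents for the dyadic approach are the papers of Ogawa and Shimizu \cite{OS} and of Chen, Liang and Tsai \cite{CLT} on second order problems in the unweighted half-space. The latter also uses the maximal inequalities of Fefferman--Stein and Peetre. The strip argument for traces and the almost orthogonality estimates are in the style of Frazier and Jawerth \cite{FJ}; see also \cite{JS}. The analysis of the ordinary differential equation comes from \cite[Section~6]{DHP03}. Lemma~\ref{lem:B} is an elementary case of the intersection representation in \cite{Lin21}. Our treatment of H\"older multipliers on Bessel potential spaces follows \cite{MV15}, and for paraproducts we refer to \cite{RS}. Rescaling and short-time parametrices are classical tools of parabolic theory \cite{LSU}.

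\subsection*{Outline}
\begin{itemize}
\item \emph{Section~\ref{sec:prelim}:} Maximal inequalities, function spaces and the setting.
\item \emph{Section~\ref{sec:trace}:} The boundary layer estimate and the trace theorem.
\item \emph{Section~\ref{sec:poisson}:} The solution operator for boundary data.
\item \emph{Section~\ref{sec:parabolic}:} The main theorem and its proof.
\item \emph{Appendices~\ref{app:mult} and~\ref{app:loc}:} The multiplier lemmas and the localization.
\end{itemize}

\subsection*{Notation and convention}
Throughout, $p,q,r\in(1,\infty)$, $\mu\in(-1,q-1)$, $\gamma>-1$ and
\[
\vartheta=\frac{1+\gamma}p.
\]
We write $x=(y,x')\in\R\times\R^{n-1}$, $\R^n_+=\{y>0\}$, $D=-\imath\partial_x$ and $\jp x=(1+|x|^2)^{1/2}$. Sequences are indexed by $\N=\{0,1,\dots\}$. The norm of $L_p(\R^{n-1};X)$ is $\norm\cdot_p$. Functions in the H\"older space $C^\varrho$ are bounded, and so are their derivatives up to order $\lfloor\varrho\rfloor$. On each Euclidean space, $\chi$ is a fixed smooth function with $0\le\chi\le1$, $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge3/2$.

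\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and Maximal Functions}\label{sub:weights}

A \emph{graph domain} of class $C^N$, $N\ge1$, is the image under a rigid motion of a set $\{y>h(x')\}$ with $h\in C^N_c(\R^{n-1})$. All our spatial weights have the form $w=d^\gamma$. Here either $d=1$, or $d$ is the distance to the boundary of a graph domain or of a $C^1$-domain with compact boundary. Such a weight belongs to $A_\infty$, and to $A_p$ if $\gamma<p-1$; see \cite[Lemma~2.3]{FS}. Likewise $v\in A_q(\R)$.

Let $M$ be the Hardy--Littlewood maximal operator. Put $\Theta_k(x)=2^{kn}\jp{2^kx}^{-L_1}$, where $L_1$ may be taken as large as we wish. Then $\Theta_k*|f|\lesssim Mf$. The Fefferman--Stein inequality states that $M$ is bounded on $L_p(w;\ell_r)$ for $w\in A_p$ \cite{AJ}. It implies that, for every weight $w$, the maximal operator $M_t$ in the time variable satisfies
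\begin{equation}\label{eq:Mt}
\norm{M_tF}_{L_q(v;Z)}\lesssim\norm F_{L_q(v;Z)},\qquad Z=L_p(w;\ell_r)\ \text{ or }\ Z=\ell_q(L_p(w)).
\end{equation}
For $q=p$ this is Fubini's theorem, and the general case follows by Rubio de Francia extrapolation \cite[Section~9.5]{Gra}.

\subsection{Function Spaces}\label{sub:spaces}

Let $X$ be a complex Banach space. Put $S_0=\chi(D)$ and $S_k=\chi(2^{-k}D)-\chi(2^{1-k}D)$ for $k\ge1$. The scale $E^\sigma=E^\sigma(w)$, $\sigma\in\R$, is one of the following.
\begin{enumerate}
\item[(H)] $H^\sigma_p(\R^n,w;X)$ with norm $\norm{\jp D^\sigma f}_{L_p(w;X)}$, where $\gamma<p-1$ and $X$ is a UMD space.
\item[(F)] $F^\sigma_{p,r}(\R^n,w;X)$ with norm $\norm{(2^{k\sigma}\norm{S_kf}_X)}_Z$ for $Z=L_p(w;\ell_r)$.
\item[(B)] $B^\sigma_{p,q}(\R^n,w;X)$ with the same norm for $Z=\ell_q(L_p(w))$.
\end{enumerate}
We set $\bar p=p$ in cases (H) and (F), and $\bar p=q$ in case (B).

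We use the following standard facts; see \cite{Bui}, \cite[Sections~2 and~3]{MV12} and \cite[Sections~2 and~3]{MV15}.
\begin{enumerate}[(i)]
\item Schwartz functions are dense in $E^\sigma$, mollifiers converge strongly, and $\norm f_{E^{\sigma+1}}\eqsim\norm f_{E^\sigma}+\norm{\nabla f}_{E^\sigma}$.
\item In cases (H) and (F), $F^\sigma_{p,1}\hookrightarrow E^\sigma\hookrightarrow F^\sigma_{p,\infty}$. In all cases, for $\sigma_0<\sigma_1$, $0<\theta<1$ and $\sigma=(1-\theta)\sigma_0+\theta\sigma_1$, we have $(E^{\sigma_0},E^{\sigma_1})_{\theta,q}=B^\sigma_{p,q}$ and $\norm f_{E^\sigma}\le\eta\norm f_{E^{\sigma_1}}+C_\eta\norm f_{E^{\sigma_0}}$ for every $\eta>0$.
\item In case (H), the $E^\sigma$ form a complex interpolation scale, $E^k=W^k_p(w;X)$ for $k\in\N$, and $(E^\sigma)^*=H^{-\sigma}_{p'}(w^{1-p'};X^*)$.
\item For large $L_0$, Peetre's maximal function $f_k^*(x)=\sup_z\jp{2^kz}^{-L_0}\norm{S_kf(x-z)}_X$ may replace $\norm{S_kf}_X$ in the $B$- and $F$-norms, including that of $F^\sigma_{p,\infty}$.
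\end{enumerate}
Clearly $\norm{D^\alpha S_kf}_X\lesssim2^{k|\alpha|}f_k^*$. Dividing the symbol of $S_k$ by $|\xi|^{2L}$ gives
\begin{equation}\label{eq:cancel}
S_k=2^{-kL}\sum_{|\alpha|=L}R_{k,\alpha}S_kD^\alpha\qquad(k,L\ge1),
\end{equation}
where the $R_{k,\alpha}$ are convolutions with kernels of size $O(\Theta_k)$.

We call $\varrho\ge0$ \emph{sufficient for} $\sigma$ if $\varrho>\max\{\sigma,(\vartheta-1)_+-\sigma\}$, or if we are in case (H) and $\varrho=|\sigma|\in\N$. The Hestenes reflection of order $N$ is
\[
\mathcal Ef(x)=f(x)\quad(y>0),\qquad\mathcal Ef(x)=\sum_{i=1}^{2N}e_if(-iy,x')\quad(y<0),
\]
where $\sum_ie_i(-i)^l=1$ for $-N\le l<N$. The next lemma is proved in Appendix~\ref{app:mult}.

\begin{lemma}\label{lem:local}
Let $\varrho$ and the integer $N\ge1$ be sufficient for $\sigma$.
\begin{enumerate}[(a)]
\item $\norm{af}_{E^\sigma}\lesssim\norm a_{C^\varrho}\norm f_{E^\sigma}$ for $a\in C^\varrho(\R^n;\mathcal B(X))$.
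\item Let $\Phi$ be a similarity, or let $\Phi(x)=(y+h(x'),x')$ with $h\in C^N_c$ and $w=\dist(\cdot,\{y=h(x')\})^\gamma$. Then $f\mapsto f\circ\Phi$ is an isomorphism from $E^\sigma(w)$ onto $E^\sigma(w\circ\Phi)$.
\item The reflection of order $N$ is bounded on $E^\sigma(|y|^\gamma)$.
\item Weights that are comparable near a compact set give equivalent norms on the distributions supported in that set.
\end{enumerate}
\end{lemma}

In particular, smooth functions with bounded derivatives are multipliers. If $f\in E^\sigma$ vanishes on $\R^n_+$, a one-sided mollification of $f$ vanishes near $\overline{\R^n_+}$. Approximating it by Schwartz functions and cutting off in $y$, we find that
\begin{equation}\label{eq:vanish}
f\text{ is a limit of Schwartz functions that vanish on }\R^n_+.
\end{equation}

For a domain $\Omega$, the space $E^\sigma(\Omega)$ consists of the restrictions to $\Omega$. It carries the quotient norm, and the weight is $\dist(\cdot,\partial\Omega)^\gamma$. By \eqref{eq:vanish}, $\mathcal E$ is an extension operator for $\R^n_+$. Lemma~\ref{lem:local} and a partition of unity then give one extension operator for a $C^N$-domain that works for all $\sigma$ for which $N$ is sufficient. With $n=1$ we get in the same way an extension operator from $J$ to $\R$. It is bounded on $L_q(v)$, $W^1_q(v)$ and $F^\kappa_{q,\bar p}(v)$, $0<\kappa<1$, with values in any Banach space.

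Besov spaces on $\partial\Omega$ are defined by charts. We need only orders in $(0,N)$. There the choice of atlas is irrelevant, by real interpolation between $L_p$ and $W^N_p$.

\subsection{Differential Boundary Value Systems}

Let $0\le m_j<2m$ and
\[
\mathcal A=\sum_{|\alpha|\le2m}a_\alpha D^\alpha,\qquad\mathcal B_j=\sum_{|\beta|\le m_j}b_{j,\beta}\tr D^\beta\quad(j=1,\dots,m),
\]
with $\mathcal B(X)$-valued coefficients depending on $(x,t)$. We write $A$ and $B=(B_j)$ for the principal parts with coefficients frozen at a point. At a boundary point we use coordinates in which the inner normal is the $y$-axis. Put $\Lambda=\{(\xi',\lambda)\in\R^{n-1}\times\C:\operatorname{Re}\lambda\ge0\}\setminus\{0\}$. The structural conditions are the following.
\begin{enumerate}
\item[(E)] For $\xi\in\R^n\setminus\{0\}$ the spectrum of $A(\xi)$ lies in the open right half-plane.
\item[(LS)] For all $(\xi',\lambda)\in\Lambda$ and $\mathsf g\in X^m$ there is exactly one smooth $z:[0,\infty)\to X$ with $\lambda z+A(D_y,\xi')z=0$, $B(D_y,\xi')z(0)=\mathsf g$ and $z(y)\to0$ as $y\to\infty$.
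\end{enumerate}
They follow from the conditions $(\mathrm E)_\phi$ and $(\mathrm{LS})_\phi$, $\phi<\pi/2$, of \cite{HL}.

From now on $s\in\R$ is fixed so that
\[
\kappa_j:=\frac{s+2m-m_j-\vartheta}{2m}\in(0,1),\qquad j=1,\dots,m.
\]
Every domain other than $\R^n$ is a graph domain or has compact boundary, and it is of class $C^N$, where
\begin{equation}\tag{SO}
\begin{aligned}
N&\ge\max\{s+2m,-s\}&&\text{in case (H)},\\
N&>\max\{s+2m,(\vartheta-1)_++1-s\}&&\text{in cases (F) and (B)}.
\end{aligned}
\end{equation}
Thus $N$ is sufficient for all $\sigma\in[s,s+2m]$, and $N-m_j>2m\kappa_j$. We put
\[
\D=L_q(\R,v;E^s(\Omega)),\qquad\M=W^1_q(\R,v;E^s(\Omega))\cap L_q(\R,v;E^{s+2m}(\Omega)),
\]
and write $\D(\Omega)$, $\M(\Omega)$ if the domain needs to be named. By extension and mollification in time, restrictions of Schwartz functions are dense in both spaces.

An operator $R$ on $\M$ has \emph{relative bound} $\eta$ if $\norm{Ru}\le\eta\norm u_\M+C\norm u_\D$ for some $C$. It is \emph{of lower order} if this holds for every $\eta>0$. An operator is \emph{causal} if, for every $t_1$, it preserves the property of vanishing for $t<t_1$. For a bounded operator it suffices to check this on Schwartz functions: approximate, and multiply by a smooth cut-off that vanishes for $t<t_1-\delta$ and equals $1$ for $t\ge t_1$.

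\section{Boundary Layers and Traces}\label{sec:trace}

\subsection{Estimates at a Fixed Time}

The following lemma contains all the information on the normal variable that the model problem requires.

\begin{lemma}\label{lem:layer}
Let $w=|y|^\gamma$ and $\sigma\in\R$.
\begin{enumerate}[(a)]
\item For $f\in E^\sigma$ we have $\bnorm{(2^{k(\sigma-\vartheta)}\norm{S_kf(0,\cdot)}_p)}_{\ell_{\bar p}}\lesssim\norm f_{E^\sigma}$.
\item Let $L\in\N$ be large. If $u_k\in C^\infty(\overline{\R^n_+};X)$ and $c_k\ge0$ satisfy
\begin{equation}\label{eq:layer}
\norm{D^\alpha u_k(y,\cdot)}_p\le2^{k|\alpha|}\jp{2^ky}^{-L}c_k\qquad(y\ge0,\ |\alpha|\le L),
\end{equation}
then $\norm{\sum_ku_k}_{E^\sigma(\R^n_+)}\lesssim\norm{(2^{k(\sigma-\vartheta)}c_k)}_{\ell_{\bar p}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the strip $\Sigma_k=\{2^{-k-1}<y<2^{-k}\}$ we have $\norm{S_kf(0,x')}_X\lesssim f_k^*(y,x')$. Hence
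\[
2^{k(\sigma-\vartheta)p}\norm{S_kf(0,\cdot)}_p^p\lesssim\int_{\Sigma_k}(2^{k\sigma}f_k^*)^p\,w\,dx.
\]
This settles case (B). Since the strips are disjoint, the sum over $k$ is at most a constant times $\norm{\sup_k2^{k\sigma}f_k^*}_{L_p(w)}^p\eqsim\norm f_{F^\sigma_{p,\infty}}^p$, which settles (H) and (F).

(b) The functions $-\int_y^\infty u_k$ satisfy \eqref{eq:layer} with $L-1$ and $C2^{-k}c_k$ in place of $L$ and $c_k$, and their $y$-derivatives are the $u_k$. So the claim for $\sigma+1$ implies the claim for $\sigma$, and we may assume $\vartheta<\sigma<L$. It suffices to treat finite sums. After a reflection of order $L$, \eqref{eq:layer} holds for all $y\in\R$, up to a constant. Young's inequality in $x'$, combined with \eqref{eq:cancel} if $j>k$, gives
\[
\norm{S_ju_k(y,\cdot)}_p\lesssim2^{-L(j-k)_+}\jp{2^{j\wedge k}y}^{-L}c_k.
\]
Put $a_k=2^{k(\sigma-\vartheta)}c_k$, $\omega_l(y)=2^{l\vartheta}\jp{2^ly}^{-L}$ and $\eps=\min\{L-\sigma,\sigma-\vartheta\}$. Then
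\begin{equation}\label{eq:almost}
2^{j\sigma}\norm{S_ju_k(y,\cdot)}_p\lesssim2^{-\eps|j-k|}\,a_k\,\omega_{j\wedge k}(y).
\end{equation}
The norm of $\omega_l$ in $L_p(|y|^\gamma)$ is finite and independent of $l$, so case (B) follows from Young's inequality for sequences.

For (H) and (F), sum \eqref{eq:almost} over $j$ and $k$. By Minkowski's inequality,
\[
\Bigl\lVert\sum_ku_k\Bigr\rVert_{F^\sigma_{p,1}}\lesssim\Bigl\lVert\sum_l\tilde a_l\omega_l\Bigr\rVert_{L_p(|y|^\gamma)},\qquad\tilde a_l=\sum_{k\ge l}2^{-\eps(k-l)}a_k.
\]
As $\sum_l|y|^\vartheta\omega_l(y)\lesssim1$ and $\int|y|^\vartheta\omega_l(y)\,dy/|y|\lesssim1$, H\"older's inequality yields
\[
\int_\R\Bigl(\sum_l\tilde a_l|y|^\vartheta\omega_l\Bigr)^p\frac{dy}{|y|}\lesssim\sum_l\tilde a_l^p\int_\R|y|^\vartheta\omega_l\frac{dy}{|y|}\lesssim\sum_ka_k^p.
\]
The left-hand side is the $p$-th power of the norm to be estimated, since $\gamma=\vartheta p-1$.
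\end{proof}

For $\sigma>\vartheta$, part (a) shows that $\tr f=\sum_kS_kf(0,\cdot)$ defines a bounded operator from $E^\sigma$ to $L_p(\R^{n-1};X)$. On bounded continuous functions it is the restriction to $y=0$. By \eqref{eq:vanish} it depends only on $f|_{\R^n_+}$.

\subsection{The Space of Boundary Data}

For $0<\kappa<1$ let
\[
\B^\kappa=F^\kappa_{q,\bar p}(\R,v;L_p(\partial\Omega;X))\cap L_q(\R,v;B^{2m\kappa}_{p,\bar p}(\partial\Omega;X)),\qquad\B=\prod_{j=1}^m\B^{\kappa_j}.
\]
In this subsection $\partial\Omega=\R^{n-1}$. The exponent $\bar p\in(1,\infty)$ may be regarded as independent of $p$ and $q$, and $p=\infty$ is allowed except in the density statement.

Let $P_k=\chi(2^{-k}D_{x'})$, $Q_k=\chi(2^{-2mk}D_t)$ and $P_{-1}=Q_{-1}=0$. Put
\[
\dot P_k=P_k-P_{k-1},\qquad\dot Q_k=Q_k-Q_{k-1},\qquad\Delta_k=P_kQ_k-P_{k-1}Q_{k-1}.
\]
For functions $c_k$ of $t$ write $\seq{c_k}_\kappa=\norm{(2^{2mk\kappa}c_k)}_{L_q(v;\ell_{\bar p})}$. The Fefferman--Stein inequality gives $\seq{Mc_k}_\kappa\lesssim\seq{c_k}_\kappa$. It also allows us to group the dyadic blocks in time $2m$ at a time, so that
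\[
\norm g_{\B^\kappa}\eqsim\seq{\norm{\dot P_kg}_p+\norm{\dot Q_kg}_p}_\kappa.
\]
Separating small from large $k$, we get for $\kappa'<\kappa$ and every $\eta>0$
\begin{equation}\label{eq:ehrling}
\norm g_{\B^{\kappa'}}\le\eta\norm g_{\B^\kappa}+C_\eta\norm g_{L_q(v;L_p)}.
\end{equation}

\begin{lemma}\label{lem:B}
\begin{enumerate}[(a)]
\item $\seq{\norm{\Delta_kg}_p}_\kappa\lesssim\norm g_{\B^\kappa}$.
\item If $g_k$ has spectrum in $\{|\xi'|\le C2^k\}$ and $\norm{g_k}_p+2^{-2mk}\norm{\partial_tg_k}_p\le c_k$, then $\norm{\sum_kg_k}_{\B^\kappa}\lesssim\seq{c_k}_\kappa$. If the spectrum also lies in $\{|\tau|\le C2^{2mk}\}$, then $\norm{\sum_kg_k}_{\B^\kappa}\lesssim\seq{\norm{g_k}_p}_\kappa$.
\item Schwartz functions are dense in $\B^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta_k=\dot P_kQ_k+P_{k-1}\dot Q_k$, we have $\norm{\Delta_kg}_p\lesssim M\norm{\dot P_kg}_p+\norm{\dot Q_kg}_p$, which gives (a). In (b), the support condition and \eqref{eq:cancel} in the variable $t$ give
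\[
\norm{\dot P_lg_k}_p+\norm{\dot Q_lg_k}_p\lesssim2^{-2m(l-k)_+}Mc_k.
\]
The claim follows because $2^{2m(\kappa i-i_+)}$ is summable over $i\in\Z$. Under the additional support condition, $c_k$ can be taken as a multiple of $M\norm{g_k}_p$.

By (a) and (b), $P_kQ_kg\to g$ in $\B^\kappa$. Now (c) follows, as $P_kQ_k$ is bounded from $L_q(v;L_p)$ to $\B^\kappa$ and preserves Schwartz functions.
\end{proof}

Consider exponents $q_0\in[q,\infty]$ and $p_0\in[p,\infty]$ with
\begin{equation}\label{eq:exponents}
\kappa>\kappa_0:=\frac1{q_0}+\frac{n-1}{2mp_0},\qquad\frac{1+\mu}q>\frac1{q_0}.
\end{equation}
Let $\mathcal C^\kappa$ be the linear span of those $\mathcal B(X)$-valued $b$ on $\R^{n-1}\times\R$ for which
\[
[b]:=\bnorm{(2^{2mk\kappa}\norm{\Delta_kb}_{p_0})}_{L_{q_0}(\R;\ell_{\bar p})}<\infty
\]
for some such pair. By Bernstein's inequality its elements are bounded and uniformly continuous. Taking $q_0=p_0=\infty$, we see that it contains all smooth functions with bounded derivatives, and $C^\varrho(\R^{n-1})$ for $\varrho>2m\kappa$. The next lemma is also proved in Appendix~\ref{app:mult}.

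\begin{lemma}\label{lem:mult}
For $b\in\mathcal C^\kappa$ we have $\norm{bg}_{\B^\kappa}\le C\norm b_\infty\norm g_{\B^\kappa}+C_b\norm g_{L_q(v;L_p)}$, where $C$ is independent of $b$.
\end{lemma}

\subsection{The Trace Theorem}

\begin{proposition}\label{prop:trace}
For $|\beta|\le m_j$ the operator $\tr D^\beta:\M(\Omega)\to\B^{\kappa_j}$ is bounded. It is of lower order if $|\beta|<m_j$. As an operator into $L_q(v;L_p)$ it is always of lower order.
\end{proposition}

\begin{proof}
Let $\Omega=\R^n_+$ and extend $u$ to $\M(\R^n)$. Take $\kappa\in(0,1)$ with $2m\kappa\le s+2m-|\beta|-\vartheta$, and put $g_k=(S_kD^\beta u)|_{y=0}$. Apply Lemma~\ref{lem:layer}(a) at each time to $D^\beta u\in E^{2m\kappa+\vartheta}$ and to $\partial_tD^\beta u\in E^{2m(\kappa-1)+\vartheta}$. This gives
\[
\seq{\norm{g_k}_p+2^{-2mk}\norm{\partial_tg_k}_p}_\kappa\lesssim\norm u_\M,
\]
so $\tr D^\beta$ is bounded into $\B^\kappa$ by Lemma~\ref{lem:B}(b). The last assertion holds because $\tr D^\beta:E^{s+2m-\eps}\to L_p$ is bounded for small $\eps>0$. If $|\beta|<m_j$, we can take $\kappa>\kappa_j$ and use \eqref{eq:ehrling}.

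Now let $\Omega=\{y>h(x')\}$. The map $Uu=u(y+h(x'),x')$ is an isomorphism from $\M(\Omega)$ onto $\M(\R^n_+)$. It transforms $D_{x'}$ into $\tilde D_{x'}=D_{x'}-(\nabla h)D_y$ and leaves $\tilde D_y=D_y$ unchanged. We have
\begin{equation}\label{eq:tildeD}
\tilde D^\beta=D^\beta+\sum_{|\alpha|\le|\beta|}c_{\beta\alpha}(x')D^\alpha,\qquad c_{\beta\alpha}\in C^{N-m_j}\subset\mathcal C^{\kappa_j},
\end{equation}
and $\norm{c_{\beta\alpha}}_\infty\to0$ as $\norm h_{C^N}\to0$. The assertions follow from the flat case and Lemma~\ref{lem:mult}. For a compact boundary use a partition of unity.
\end{proof}

\section{Poisson Operators}\label{sec:poisson}

\begin{proposition}\label{prop:poisson}
Let $A$ and $B$ be homogeneous with constant coefficients and satisfy \textup{(E)} and \textup{(LS)}. There is a bounded causal operator $K:\B\to\M(\R^n_+)$ with
\[
(\partial_t+1+A)Kg=0,\qquad BKg=g.
\]
Every Schwartz function $u$ with $(\partial_t+1+A)u=0$ on $\R^n_+\times\R$ satisfies $u=KBu$ there.
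\end{proposition}

\begin{proof}
\emph{Step 1: the symbol.} Write $\zeta=(\xi',\lambda)\in\Lambda$. By (E) the coefficient of $D_y^{2m}$ in $A$ is invertible. So the problem in (LS) becomes
\[
W'=G(\zeta)W,\qquad\mathsf B(\zeta)W(0)=\mathsf g
\]
for $W=(z,D_yz,\dots,D_y^{2m-1}z)$, with polynomials $G$ and $\mathsf B$. A number $\imath\xi_1$ is in the spectrum of $G(\zeta)$ only if $\lambda+A(\xi_1,\xi')$ is not invertible, and (E) excludes this for real $\xi_1$. Hence the Riesz projection $\Pi(\zeta)$ of $G(\zeta)$ for the left half-plane is analytic near $\Lambda$.

If $z(y)\to0$, then $W(y)\to0$, as one sees by interpolating the intermediate derivatives between $z$ and $D_y^{2m}z$ on unit intervals. This happens precisely when $W(0)\in\ran\Pi(\zeta)$. So (LS) says that $\mathsf B(\zeta):\ran\Pi(\zeta)\to X^m$ has an inverse $\mathsf M(\zeta)$. This inverse is analytic, since for $\zeta$ near $\zeta_0$
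\[
\mathsf M(\zeta)=\Pi(\zeta)\mathsf M(\zeta_0)\bigl[\mathsf B(\zeta)\Pi(\zeta)\mathsf M(\zeta_0)\bigr]^{-1}.
\]
Let $\mathsf k_j(y,\zeta)\in\mathcal B(X)$ be the $(1,j)$-entry of $e^{yG(\zeta)}\mathsf M(\zeta)$. The Cauchy integral for $e^{yG}\Pi$ shows that
\begin{equation}\label{eq:decay}
\norm{\partial_y^l\partial_\zeta^\alpha\mathsf k_j(y,\zeta)}\lesssim e^{-cy}\qquad(y\ge0)
\end{equation}
on each compact subset of $\Lambda$, with some $c>0$. Uniqueness in (LS) gives
\begin{equation}\label{eq:scaling}
\mathsf k_j(y,\rho\xi',\rho^{2m}\lambda)=\rho^{-m_j}\mathsf k_j(\rho y,\xi',\lambda)\qquad(\rho>0).
\end{equation}

\emph{Step 2: Schwartz data.} Let $K_j$ be the Fourier multiplier in $(x',t)$ with symbol $\mathsf k_j(y,\xi',1+\imath\tau)$, and let $Kg=\sum_jK_jg_j$. By \eqref{eq:decay} and \eqref{eq:scaling}, $Kg$ and all its derivatives decrease rapidly if $g$ is a Schwartz function. It solves the problem, and the last assertion of the proposition follows from (LS) by Fourier transformation. The symbol is bounded and holomorphic for $\operatorname{Im}\tau<0$, so $K$ is causal by the Paley--Wiener theorem.

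\emph{Step 3: the estimate.} Let $u_k=K_j\Delta_kg_j$. Near the support of the symbol of $\Delta_k$, the point $(2^{-k}\xi',2^{-2mk}(1+\imath\tau))$ stays in a fixed compact subset of $\Lambda$. Multiply the symbol of $K_j$ by a rescaled cut-off equal to $1$ on that support, and use \eqref{eq:scaling} with $\rho=2^k$ and \eqref{eq:decay}. It follows that $\partial_t^lD^\alpha u_k(y,\cdot,\cdot)$ is the convolution of $\Delta_kg_j$ with a kernel whose $L_1$-norm in $x'$ is at most a constant times
\[
2^{k(|\alpha|+2ml-m_j)}e^{-c2^ky}\cdot2^{2mk}\jp{2^{2mk}t}^{-2}.
\]
Therefore
\[
\norm{\partial_t^lD^\alpha u_k(y,\cdot,t)}_p\lesssim2^{k(|\alpha|+2ml-m_j)}e^{-c2^ky}\,M(\norm{\Delta_kg_j}_p)(t).
\]
Apply Lemma~\ref{lem:layer}(b) at each time, to $u_k$ with $\sigma=s+2m$ and to $\partial_tu_k$ with $\sigma=s$. In both cases the resulting power of $2^k$ is $s+2m-m_j-\vartheta=2m\kappa_j$. Hence, by Lemma~\ref{lem:B}(a),
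\[
\norm{K_jg_j}_\M\lesssim\seq{M\norm{\Delta_kg_j}_p}_{\kappa_j}\lesssim\norm{g_j}_{\B^{\kappa_j}}.
\]
Density and Proposition~\ref{prop:trace} complete the proof.
\end{proof}

\section{Parabolic Problems}\label{sec:parabolic}

\subsection{Notation and Assumptions}

Let $\dom$ be $\R^n_+$ or a domain with compact boundary satisfying (SO). We write $\M_J$, $\D_J$, $\B^\kappa_J$ and $\B_J$ for the spaces over $\dom$ defined as above, with $J$ in place of $\R$. By Section~\ref{sub:spaces} they consist of the restrictions to $J$ of the spaces over $\R$. We make the following assumptions on the coefficients.
\begin{enumerate}
\item[(SAP)] For $|\alpha|=2m$, $a_\alpha\in C(\overline J;C^\varrho(\overline\dom;\mathcal B(X)))$ with $\varrho>\max\{s,(\vartheta-1)_+-s\}$. In case (H) with $s=0$ we allow $\varrho=0$. If $\dom$ is unbounded, $a_\alpha(x,t)$ converges as $|x|\to\infty$, uniformly in $t$.
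\item[(SBP)] For $|\beta|=m_j$, $b_{j,\beta}$ is a finite sum of functions each of which lies in
\[
F^{\kappa_j}_{q_0,\bar p}(J;L_{p_0}(\partial\dom;\mathcal B(X)))\cap L_{q_0}(J;B^{2m\kappa_j}_{p_0,\bar p}(\partial\dom;\mathcal B(X)))
\]
for some $q_0\in[q,\infty)$ and $p_0\in[p,\infty]$ satisfying \eqref{eq:exponents} with $\kappa=\kappa_j$. If $\partial\dom$ is unbounded, $b_{j,\beta}(x',t)$ converges as $|x'|\to\infty$, uniformly in $t$.
\item[(SL)] For some $\theta\in(0,1)$, the operators $a_\alpha D^\alpha$ with $|\alpha|<2m$ and $b_{j,\beta}\tr D^\beta$ with $|\beta|<m_j$ are bounded from
\[
H^\theta_q(J,v;E^s(\dom))\cap L_q(J,v;E^{s+2m\theta}(\dom))
\]
to $\D_J$ and $\B^{\kappa_j}_J$, respectively.
\end{enumerate}

The space in (SBP) is $\B^{\kappa_j}_J$ for the parameters $(q_0,p_0,0)$ in place of $(q,p,\mu)$. So it is stable under smooth cut-offs by Lemma~\ref{lem:mult}. In a chart and after extension in time, its elements belong to $\mathcal C^{\kappa_j}$ by Lemma~\ref{lem:B}(a). Together with Lemma~\ref{lem:local}(a) and Proposition~\ref{prop:trace}, this shows that
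\[
\cL u=(\partial_tu+\mathcal Au,\mathcal B_1u,\dots,\mathcal B_mu)
\]
is bounded from $\M_J$ to $\D_J\times\B_J$. Let $\cL_\#$ be the operator obtained by omitting the terms in (SL). The difference $\cL-\cL_\#$ is of lower order, by the interpolation inequalities in space and in time.

The space of initial values is $\I=B^{s+2m(1-(1+\mu)/q)}_{p,q}(\dom,w;X)$. If $\kappa_j>(1+\mu)/q$, every $g_j\in\B^{\kappa_j}_J$ has an initial value $g_j(0)\in L_p(\partial\dom;X)$, by Lemma~\ref{lem:layer}(a) in the variable $t$. For $u_0\in E^{s+2m}(\dom)$ we then put
\[
\mathcal B_j^0u_0=\sum_{|\beta|\le m_j}b_{j,\beta}(\cdot,0)\tr D^\beta u_0,
\]
that is, the initial value of $\mathcal B_j$ applied to the constant function $u_0$. By Lemma~\ref{lem:initial} below, $\mathcal B_j^0$ extends continuously to $\I$. Let
\[
\I\B=\Bigl\{(g,u_0)\in\B_J\times\I:\ g_j(0)=\mathcal B^0_ju_0\text{ whenever }\kappa_j>\tfrac{1+\mu}q\Bigr\}.
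\]

\subsection{Statement of the Main Result}

\begin{theorem}\label{thm:main}
Consider any of the cases \textup{(H)}, \textup{(F)}, \textup{(B)}. Assume \textup{(SO)}, \textup{(SAP)}, \textup{(SBP)}, \textup{(SL)}, and that $\kappa_j\in(0,1)\setminus\{\frac{1+\mu}q\}$ for all $j$. For all $t\in\overline J$, let \textup{(E)} hold at every point of $\overline\dom$ and \textup{(LS)} at every point of $\partial\dom$, including the point at infinity if the set in question is unbounded. Then
\[
\M_J\longrightarrow\D_J\times\I\B,\qquad u\mapsto(\cL u,u(0)),
\]
is an isomorphism of Banach spaces. Thus \eqref{eq:problem} has a solution in $\M_J$ exactly when $(f,g,u_0)\in\D_J\times\I\B$, and this solution is unique.
\end{theorem}

\begin{remark}\label{rmk:compare}
Compared with \cite[Theorem~5.3]{HL}, we assume no $R$-boundedness in (SAP) and no UMD property in cases (F) and (B). Our (SL) combines their conditions (SAL) and (SBL). Our (SBP) is weaker than theirs, which has one summand with $p_0<\infty$.

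The only additional hypothesis is (LS) at infinity for $\dom=\R^n_+$, $n\ge2$, and it cannot be omitted. For $\mathcal A=-\Delta$ and $\mathcal B_1=e^{-|x'|^2}\tr$ all other hypotheses hold. Let $u$ solve the heat equation with $u(0)=0$ and a nonzero Dirichlet datum in $C_c^\infty(\R^{n-1}\times J)$. Its tangential translates all have the same norm, while their images under $\cL$ tend to zero. Note that $p_0<\infty$ forces the limit of $b_{j,\beta}$ at infinity to vanish, so the half-space also calls for the weaker form of (SBP).
\end{remark}

\subsection{The Proof of Theorem~\ref{thm:main}}

We begin with the model problems on the time line $\R$.

\begin{proposition}\label{prop:model}
Let $A$ and $B$ be as in Proposition~\ref{prop:poisson}. The following operators are isomorphisms with causal inverse:
\begin{enumerate}[(a)]
\item $\cL_0=\partial_t+1+A:\M(\R^n)\to\D(\R^n)$, for any weight from Section~\ref{sub:weights} (only \textup{(E)} is needed here);
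\item $\cL_0=(\partial_t+1+A,B):\M(\R^n_+)\to\D(\R^n_+)\times\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On Schwartz functions, $\cL_0$ has the causal inverse
\[
\mathscr Rf(t)=\int_0^\infty e^{-t'(1+A)}f(t-t')\,dt',
\]
whose symbol is $(1+\imath\tau+A(\xi))^{-1}$. By density and the equation, it suffices to bound $\mathscr R$ from $\D$ to $L_q(v;E^{s+2m})$.

Consider cases (F) and (B). Near the support of the symbol of $S_k$, the operator $2^{-2mk}(1+A(\xi))$ stays in a fixed compact set of operators with spectrum in the open right half-plane. Rescaling $\xi$ by $2^k$ shows that $e^{-t'(1+A)}$ acts on $S_kf$ by convolution with a kernel of size $O(e^{-c2^{2mk}t'}\Theta_k)$. Hence $2^{2mk}\norm{S_k\mathscr Rf}_X\lesssim M_tf_k^*$, and \eqref{eq:Mt} gives the bound.

In case (H) we use the weighted anisotropic Mikhlin theorem \cite[Section~7]{Lor}. It states that, for $X$ UMD, $w\in A_p$ and $v\in A_q$, a smooth $\mathcal B(X)$-valued symbol $\mathsf m$ is a multiplier on $L_q(v;L_p(w;X))$ if each of the functions
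\[
(|\xi|+|\tau|^{1/2m})^{|\beta|+2ml}\,\partial_\xi^\beta\partial_\tau^l\mathsf m(\xi,\tau)
\]
has $R$-bounded range. Take $\mathsf m=\xi^\alpha(\lambda+A(\xi))^{-1}$ with $\lambda=1+\imath\tau$ and $|\alpha|\le2m$. By homogeneity, the values of these functions are bounded scalar multiples of values of analytic functions on the compact set $\{|\xi|^{2m}+|\lambda|=1,\ \operatorname{Re}\lambda\ge0\}$. Such sets of values are $R$-bounded \cite[Proposition~3.10]{DHP03}. Since $\mathscr R$ commutes with $\jp D^s$, the bound follows.

(b) A causal right inverse is $(f,g)\mapsto\mathscr R\mathcal Ef+K(g-B\mathscr R\mathcal Ef)$. Suppose $\cL_0u=0$. Extend $u$ to $\M(\R^n)$, so that $u=\mathscr RF$ with $F=0$ on $\R^n_+\times\R$. By \eqref{eq:vanish}, $F$ is the limit in $\D(\R^n)$ of Schwartz functions $F_i$ that vanish there too. Proposition~\ref{prop:poisson} gives $\mathscr RF_i=KB\mathscr RF_i$ on the half-space. In the limit, $u=KBu=0$.
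\end{proof}

To pass to bounded intervals, write $\cX=\M$ and $\cY=\D\times\B$, the second factor being absent if $\Omega=\R^n$. Let $\cX_{t_1}$ be the closed subspace of functions vanishing for $t<t_1$. For $t_1<t_2$ put $\cX_{t_1,t_2}=\cX_{t_1}/\cX_{t_2}$, and define $\cY_{t_1,t_2}$ likewise. A bounded causal operator acts on these quotients with no larger norm. In particular $\cL_0$ is invertible on all of them, with a uniform bound for the inverse.

\begin{lemma}\label{lem:short}
There is a constant $C_0$, depending only on $q$ and $\mu$, with the following properties.
\begin{enumerate}[(a)]
\item For $u\in\cX_{t_1}$, the function $u_\delta=\chi((t-t_1)/\delta)u$ satisfies
\[
\norm{u_\delta}_\M+\delta^{-1}\norm{u_\delta}_\D\le C_0\norm u_\M\qquad(0<\delta\le1),
\]
and $u_\delta\to0$ in $\M$ as $\delta\to0$.
\item A causal operator $\cX\to\cY$ with relative bound $\eta$ has norm at most $C_0\eta+O(t_2-t_1)$ from $\cX_{t_1,t_2}$ to $\cY_{t_1,t_2}$.
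\end{enumerate}
\end{lemma}

\begin{proof}
On $I=(t_1,t_1+2\delta)$ we have $\norm u_{E^s}\le4\delta M(1_I\norm{\partial_tu}_{E^s})$. So the left-hand side in (a) is bounded by a constant times the $\M$-norm of $u$ over $I$. For (b), note that $u$ and $u_{t_2-t_1}$ define the same element of $\cX_{t_1,t_2}$.
\end{proof}

\begin{lemma}\label{lem:initial}
\begin{enumerate}[(a)]
\item The map $u\mapsto u(0)$ is bounded from $\M_J$ onto $\I$. Its kernel is $\cX_{0,T}$.
\item If $\kappa_j>(1+\mu)/q$, then $\mathcal B_j^0$ extends continuously to $\I$, and $(\mathcal B_ju)(0)=\mathcal B^0_ju(0)$ for all $u\in\M_J$.
\item Let $(f,g)\in\D_J\times\B_J$ with $g_j(0)=0$ whenever $\kappa_j>(1+\mu)/q$. Extended by zero to $t<0$, it defines an element of $\cY_{0,T}$ of norm $\lesssim\norm{(f,g)}_{\D_J\times\B_J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the trace method of real interpolation \cite[Theorem~1.8.2]{Tri}, the space of initial values over $\R^n$ is $(E^s,E^{s+2m})_{1-(1+\mu)/q,q}$. This is the Besov space defining $\I$. Now use extension and restriction.

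(b) If $u(0)=0$, then $u$ is the limit of the functions $u-u_\delta$ by Lemma~\ref{lem:short}(a). These vanish near $t=0$, so $(\mathcal B_ju)(0)=0$. Hence $(\mathcal B_ju)(0)$ is a bounded linear function of $u(0)\in\I$. Functions constant in time identify it as $\mathcal B_j^0$ on the dense subspace $E^{s+2m}(\dom)$.

(c) Extend $g_j$ to $\B^{\kappa_j}$ and put $\theta=(1+\mu)/q$. We must estimate $1_{\R_+}g_j$, and only the temporal norm needs an argument. By \cite[Theorem~1.3]{MV15}, $1_{\R_+}$ is a multiplier on $F^\sigma_{q,\bar p}(\R,v;Y)$ for $\theta-1<\sigma<\theta$ and every Banach space $Y$. This settles the case $\kappa_j<\theta$. If $\kappa_j>\theta$, then $\kappa_j-1$ lies in this range. By density,
\[
\partial_t(1_{\R_+}g_j)=1_{\R_+}\partial_tg_j+\delta_0\otimes g_j(0)=1_{\R_+}\partial_tg_j.
\]
So $1_{\R_+}g_j$ and its derivative lie in $F^{\kappa_j-1}_{q,\bar p}$, with the required bound.
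\end{proof}

By (b) and (c), both $\cL$ and $\cL_\#$ map $\cX_{0,T}$ boundedly to $\cY_{0,T}$. They act at each time separately, so they also map $\cX_{t_1,t_2}$ to $\cY_{t_1,t_2}$ for $0\le t_1<t_2\le T$. The proof of Lemma~\ref{lem:short}(b) shows that
\begin{equation}\label{eq:lower}
\norm{\cL-\cL_\#}_{\cX_{t_1,t_2}\to\cY_{t_1,t_2}}\to0\qquad\text{as }t_2-t_1\to0.
\end{equation}
In Appendix~\ref{app:loc} we deduce the following from Proposition~\ref{prop:model}.

\begin{proposition}\label{prop:localinv}
Let $t_0\in\overline J$. For all $t_1<t_2$ in $\overline J$ sufficiently close to $t_0$, the operator $\cL:\cX_{t_1,t_2}\to\cY_{t_1,t_2}$ is bijective.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By compactness of $\overline J$, the operator $\cL$ is bijective on all sufficiently short subintervals. For $t_1<t_2<t_3$ we have the exact sequence
\[
0\to\cX_{t_2,t_3}\to\cX_{t_1,t_3}\to\cX_{t_1,t_2}\to0,
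\]
and the same for $\cY$. So bijectivity on two adjacent intervals implies bijectivity on their union. Therefore $\cL:\cX_{0,T}\to\cY_{0,T}$ is bijective.

By Lemma~\ref{lem:initial}(a) and (b), the map in the theorem is bounded into the Banach space $\D_J\times\I\B$, and we have just seen that it is injective. Given $(f,g,u_0)$ in this space, choose $u_1\in\M_J$ with $u_1(0)=u_0$. Then $(f,g)-\cL u_1\in\cY_{0,T}$ by Lemma~\ref{lem:initial}(b) and (c). It thus equals $\cL u_2$ for some $u_2\in\cX_{0,T}$, and $u=u_1+u_2$ solves \eqref{eq:problem}. The open mapping theorem finishes the proof.
\end{proof}

\appendix

\section{Pointwise Multiplication and Changes of Variables}\label{app:mult}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\cT$ be the operator in (b) or (c), and let $\cT'$ be its transpose. Let $(\Phi_i)$ consist of $\Phi$ in (b), and of the identity and the maps $x\mapsto(-iy,x')$ in (c). For smooth $f$ and $|\alpha|\le N$,
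\begin{equation}\label{eq:chain}
\norm{D^\alpha\cT f}_X\lesssim\sum_i\sum_{|\beta|\le|\alpha|}\norm{D^\beta f}_X\circ\Phi_i.
\end{equation}
The same holds for $\cT'$ with $\Phi_i^{-1}$ in place of $\Phi_i$. In (b) this is the chain rule, the Jacobian of $\Phi$ being constant. In (c), the conditions on the $e_i$ ensure that no derivative of order less than $N$ jumps at $y=0$: those with $l\ge0$ for $\cT f$, and those with $l<0$ for $\cT'f$. Below we prove the estimates for Schwartz functions, and they extend by density. The inverse in (b) is treated in the same way.

\emph{Case \textup{(H)}.} By \eqref{eq:chain} and duality, $\cT$ is bounded on $E^N$ and $E^{-N}$, hence on $E^\sigma$ by interpolation. The same argument proves (a) for $\varrho\in\N$. If $\varrho\notin\N$, take an integer $L>\varrho$. Multiplication by $S_la$ has norm $\lesssim2^{-l\varrho}\norm a_{C^\varrho}$ on $E^0$ and $\lesssim2^{l(L-\varrho)}\norm a_{C^\varrho}$ on $E^{\pm L}$. Its norm on $E^\sigma$ is therefore $\lesssim2^{l(|\sigma|-\varrho)}\norm a_{C^\varrho}$, which is summable in $l$.

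\emph{Cases \textup{(F)} and \textup{(B)}.} We treat (a)--(c) together. In (a), $\cT$ is multiplication by $a$ with $\norm a_{C^\varrho}\le1$, and $\Phi_1$ is the identity. In (b) and (c) we put $\varrho=N$. We claim that
\begin{equation}\label{eq:orth}
\norm{S_j\cT S_kf}_X\lesssim2^{-\varrho|j-k|}\sum_i\Theta_j*(f_k^*\circ\Phi_i).
\end{equation}
In (a) this is clear for $|j-k|<3$. Otherwise the Fourier supports allow us to replace $a$ by $\sum_{l>\max\{j,k\}-3}S_la$, whose supremum is $O(2^{-\varrho\max\{j,k\}})$. In (b) and (c), for $j\ge k$, apply \eqref{eq:cancel} to $S_j$ and use \eqref{eq:chain}. For $j<k$, apply \eqref{eq:cancel} to $S_k$, integrate by parts $N$ times, and use \eqref{eq:chain} for $\cT'$ acting on the kernel of $S_j$.

Let $d^\gamma$ be the weight of the target space. Choose $\nu\in((\vartheta-1)_+,\vartheta)$ with $\varrho>\nu-\sigma$. Then $w_0=d^{\gamma-\nu p}\in A_p$. The function $G=f_k^*\circ\Phi_i$ satisfies $G(x)\lesssim\jp{2^k(x-z)}^{L_0}G(z)$. We deduce that
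\begin{equation}\label{eq:weight}
d^\nu\,(\Theta_j*G)\lesssim2^{\nu(k-j)_+}M(d^\nu G).
\end{equation}
For $j\ge k$ this holds because $\Theta_j*G\lesssim G$. For $j<k$ we use
\[
d(x)\lesssim2^{k-j}\jp{2^j(x-z)}(2^{-k}+d(z)),
\]
and the fact that $(2^{-k}+d(z))^\nu G(z)$ is at most a constant times the mean of $d^\nu G$ over $B(z,2^{-k})$. The latter holds because $d\gtrsim2^{-k}+d(z)$ on a fixed fraction of that ball.

Now move the factor $d^\nu$ from the weight to the function, and apply the Fefferman--Stein inequality with the weight $w_0$. By \eqref{eq:orth} and \eqref{eq:weight}, the terms with $k-j=l$ contribute at most a constant times
\[
2^{-\varrho|l|-\sigma l+\nu l_+}\norm f_{E^\sigma}
\]
to $\norm{\cT f}_{E^\sigma}$. This is summable over $l\in\Z$, since $\varrho>\max\{\sigma,\nu-\sigma\}$.

Finally we prove (d), in all three cases. Let $\psi\in C_c^\infty$ equal $1$ near the compact set, and let the weights be comparable on a neighbourhood $V$ of the support of $\psi$. Let $x\notin V$ and $L\in\N$. The kernels of $2^{kL}S_k$ and $\jp D^\sigma$, evaluated at $x-\cdot$ and multiplied by $\psi$, are $O(\jp x^{-L})$ in every Schwartz seminorm. Since $E^\sigma\hookrightarrow\mathcal S'$, the contribution of $\R^n\setminus V$ to either norm is bounded by the other norm.
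\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
We have
\[
bg=\sum_k(P_kQ_kb)\,\Delta_kg+\sum_k(\Delta_kb)\,P_{k-1}Q_{k-1}g,
\]
and the $k$-th terms have spectrum in $\{|\xi'|\le3\cdot2^k,\ |\tau|\le3\cdot2^{2mk}\}$. By Lemma~\ref{lem:B}, the first sum has norm $\lesssim\norm b_\infty\norm g_{\B^\kappa}$.

For the second sum we may assume, by linearity, that $[b]<\infty$ for one pair $(q_0,p_0)$. Put $1/q_1=1/q-1/q_0$ and $1/p_1=1/p-1/p_0$. By Lemma~\ref{lem:B}(b) and H\"older's inequality, its norm is at most a constant times
\begin{equation}\label{eq:second}
[b]\sum_l\bnorm{\,|t|^{\mu/q}\norm{\Delta_lg}_{p_1}}_{L_{q_1}(\R)}.
\end{equation}
For each interval $I=2^{-2ml}[i,i+1]$, $i\in\Z$, we have
\begin{align*}
\sup_I\norm{\Delta_lg}_{p_1}&\lesssim2^{l(n-1)/p_0}\inf_IM\norm{\Delta_lg}_p,\\
\bnorm{|t|^{\mu/q}}_{L_{q_1}(I)}&\lesssim2^{2ml/q_0}\bnorm{|t|^{\mu/q}}_{L_q(I)}.
\end{align*}
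The first bound follows from $\Delta_lg=P_{l+1}Q_{l+1}\Delta_lg$ and Young's inequality. The second follows by scaling, since $\mu/q>-1/q_1$ by \eqref{eq:exponents}. As $\ell_q\subset\ell_{q_1}$, the $l$-th term in \eqref{eq:second} is $\lesssim2^{2ml\kappa_0}\norm{\Delta_lg}_{L_q(v;L_p)}$. So \eqref{eq:second} is $\lesssim[b]\norm g_{\B^{\kappa'}}$ for $\kappa_0<\kappa'<\kappa$. Now apply \eqref{eq:ehrling} with $\eta$ small.
\end{proof}

\section{The Localization and Perturbation Argument}\label{app:loc}

\begin{proof}[Proof of Proposition~\ref{prop:localinv}]
Extend the top order coefficients to all $t\in\R$. Extend the $a_\alpha$ also to all $x\in\R^n$, by Whitney's operator \cite[Chapter~VI]{Ste} or, for the half-space, by reflection. This preserves (SAP) and (SBP), and $\cL_\#$ becomes a causal operator from $\cX$ to $\cY$.

\emph{Step 1: local models.} Let $x_0\in\overline\dom$, or $x_0=\infty$ if $\dom$ is unbounded. We construct a neighbourhood $V$ of $x_0$, a domain $\Omega$ with $\Omega\cap V=\dom\cap V$ whose weight is comparable to $w$ on $V$, and an operator $\cL'$ on $\Omega$ of the same form as $\cL_\#$, such that:
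\begin{itemize}
\item $\cL'$ and $\cL_\#$ have the same coefficients in $V$ for $t$ near $t_0$;
\item $\cL'$ is invertible on $\cX_{t_1,t_2}$ when $t_2-t_1$ is small, with uniformly bounded inverse.
\end{itemize}
Let $\cL_0$ be the operator of Proposition~\ref{prop:model} with coefficients frozen at $(x_0,t_0)$. By Lemma~\ref{lem:short}(b) and a Neumann series, the second property holds if, after a change of variables, $\cL'-\cL_0$ has relative bound $(2C_0\norm{\cL_0^{-1}})^{-1}$.

Let $x_0\in\partial\dom$. After a rigid motion, $x_0=0$ and $\dom$ is given near $0$ by $y>h_0(x')$, with $h_0(0)=0$ and $\nabla h_0(0)=0$. Replace $(x,t)$ by $(\eps x,\eps^{2m}t)$, and multiply the equation by $\eps^{2m}$ and the $j$-th boundary condition by $\eps^{m_j}$. This only changes the norms to equivalent ones. In the new variables we use the standard norms, so $\cL_0$ and $\norm{\cL_0^{-1}}$ do not depend on $\eps$. Put
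\[
h(x')=\eps^{-1}\chi(x')h_0(\eps x'),\qquad\Omega=\{y>h(x')\},\qquad V=B(0,1/4).
\]
Define $\cL'$ by replacing each top order coefficient $\mathsf c$ by
\[
\mathsf c'(x,t)=\mathsf c(0,t_0)+\chi(x)\chi(t-\eps^{-2m}t_0)\bigl(\mathsf c(\eps x,\eps^{2m}t)-\mathsf c(0,t_0)\bigr),
\]
with $x'$ in place of $x$ for the boundary coefficients. Then $b'_{j,\beta}\in\mathcal C^{\kappa_j}$, and as $\eps\to0$,
\[
\norm h_{C^N}\to0,\qquad\sup_t\norm{a'_\alpha(\cdot,t)-a_\alpha(0,t_0)}_{C^\varrho}\to0,\qquad\norm{b'_{j,\beta}-b_{j,\beta}(0,t_0)}_\infty\to0.
\]

Flatten $\Omega$ by the map $U$ from the proof of Proposition~\ref{prop:trace}, so that $D$ becomes $\tilde D$. We have
\[
\norm{(\nabla h)D_y}_{E^{\sigma+1}\to E^\sigma}\lesssim\norm h_{C^N}\qquad(s\le\sigma\le s+2m-1).
\]
In cases (F) and (B) this is Lemma~\ref{lem:local}(a), since $N-1$ is sufficient for $\sigma$ by (SO). In case (H) it holds for $\sigma=N-1$ by the Leibniz rule. As $h$ does not depend on $y$, the operator equals its transpose up to sign. So the bound also holds for $\sigma=-N$, and by interpolation for all $\sigma$ in between.

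Consequently $\tilde D^\alpha\to D^\alpha$ in $\mathcal B(E^{s+2m},E^s)$ for $|\alpha|=2m$. Moreover $Ua'_\alpha\to a_\alpha(0,t_0)$ in $C^{\min\{\varrho,N\}}$, uniformly in $t$, and $\min\{\varrho,N\}$ is sufficient for $s$. So the interior part of $\cL'$ tends to $\partial_t+A$ in operator norm, while the remaining term $u\mapsto u$ in $\cL_0$ is of lower order. At the boundary, \eqref{eq:tildeD} gives, for $b=b_{j,\beta}$,
\[
b'\tr\tilde D^\beta-b(0,t_0)\tr D^\beta=(b'-b(0,t_0))\tr D^\beta+\sum_\alpha b'c_{\beta\alpha}\tr D^\alpha.
\]
By Lemma~\ref{lem:mult} and Proposition~\ref{prop:trace}, this operator has a relative bound that tends to zero with $\eps$. It remains to fix $\eps$ small enough.

For $x_0\in\dom$ we argue in the same way with $\Omega=\R^n$ and the weight $1$, omitting $h$ and the boundary operators.

For $x_0=\infty$ we keep the variables and the weight. We take $\Omega=\R^n$ if $\partial\dom$ is compact and $\Omega=\dom$ otherwise, and put $V=\{|x|>2/\eps\}$ and
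\[
\mathsf c'=\mathsf c(\infty,t_0)+(1-\chi(\eps x))\,\chi((t-t_0)/\eps)\,\bigl(\mathsf c-\mathsf c(\infty,t_0)\bigr).
\]
Then $\mathsf c'\to\mathsf c(\infty,t_0)$ uniformly. If $\varrho>0$, the $a'_\alpha$ stay bounded in $C^\varrho$. They therefore converge in $C^{\varrho'}$, uniformly in $t$, for some $\varrho'<\varrho$ that is still sufficient for $s$. We conclude as before.

\emph{Step 2: gluing.} Finitely many of these neighbourhoods $V_i$, with models $(\Omega_i,\cL_i)$, cover $\overline\dom$. Choose smooth functions $\varphi_i$ and $\psi_i$ that are supported in $V_i$ and constant near infinity, with $\sum_i\varphi_i=1$ on $\overline\dom$ and $\psi_i\varphi_i=\varphi_i$. By Lemma~\ref{lem:local}, multiplication by these functions passes boundedly between the spaces over $\dom$ and over $\Omega_i$. For $t_1<t_2$ near $t_0$, the operator
\[
\mathcal P=\sum_i\psi_i\cL_i^{-1}\varphi_i:\cY_{t_1,t_2}\to\cX_{t_1,t_2}
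\]
is uniformly bounded, and
\[
\cL_\#\mathcal P=1+\sum_i[\cL_i,\psi_i]\cL_i^{-1}\varphi_i,\qquad\mathcal P\cL_\#=1-\sum_i\psi_i\cL_i^{-1}[\cL_\#,\varphi_i].
\]
The commutators contain fewer than $2m$ derivatives in the interior, and fewer than $m_j$ in the $j$-th boundary condition. They are thus of lower order, by Proposition~\ref{prop:trace}. By Lemma~\ref{lem:short}(b) and \eqref{eq:lower}, both $\cL\mathcal P-1$ and $\mathcal P\cL-1$ tend to zero in norm as $t_1,t_2\to t_0$. Hence $\cL$ has a right and a left inverse.
\end{proof}

\end{document}
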